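\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb,hyperref}

\newcommand{\SA}{\mbox{\bf S}}
\newcommand{\HA}{\mbox{\bf H}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\PP}{\mbox{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ree}{\mbox{\rm Re}\,}
\newcommand{\Imm}{\mbox{\rm Im}\,}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}

\def\eps{\varepsilon}
\def\til{\widetilde}
\def\ha{\widehat}
\def\sem{\setminus}
\def\vphi{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Distribution of the End Point of Annulus SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
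We find the distribution of the end point of annulus SLE$_\kappa$,
including its winding, for every $\kappa>0$ and every modulus $p$. The
density is an integral of an explicit convergent series against an
explicit function $c$. The same function describes the limit
$p\to\infty$, in which the characteristic function of the winding is
asymptotic to $c(\theta)e^{-\kappa p\theta^2/2}$. This gives the limits
of all cumulants, which were known for $\kappa=2$. The density is real
analytic, so the differential equation that Zhan derived under a
smoothness hypothesis holds unconditionally. The main step is a symmetry
of certain hypergeometric moments of the trace.
\end{abstract}

\section{Introduction}
Schramm-Loewner evolution (SLE), introduced in \cite{S-SLE}, is obtained
by driving Loewner's equation with a Brownian motion of speed $\kappa$.
It is generated by a continuous curve, called the trace
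(\cite{RS-basic}, \cite{LSW-2}). D.~Zhan \cite{Zhan} constructed a
version for doubly connected domains, which we now recall.

For $p>0$ let $\A_p=\{z\in\C:e^{-p}<|z|<1\}$. Let
$\xi(t)=\sqrt\kappa B(t)$, where $\kappa>0$ and $B$ is a standard
Brownian motion. The annulus SLE$_\kappa$ maps $\vphi_t$, $0\le t<p$, of
modulus $p$ solve
$$\pa_t\vphi_t(z)=\vphi_t(z)\SA_{p-t}(\vphi_t(z)e^{-i\xi(t)}),\quad
\vphi_0(z)=z,\qquad
\SA_r(z)=\lim_{N\to\infty}\sum_{k=-N}^N\frac{e^{2kr}+z}{e^{2kr}-z}.$$
The trace $\beta(t)=\vphi_t^{-1}(e^{i\xi(t)})$ starts from $1$. The main
theorem of \cite{ann-prop} says that almost surely $\beta(t)$ converges,
as $t\to p$, to a point of the inner circle. We write this point as
$e^{-p+im_p}$, where $m_p\in\R$ is the total change of $\arg\beta$. So
$m_p$ records both the end point and the number of turns of the trace.

Much less is known about the distribution of $m_p$. A differential
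equation for its density was derived in \cite{ann-prop} under the
hypothesis that a $C^{1,2}$ density exists, and its limit as $p\to0$ was
predicted there. C.~Hagendorf and P.~Le Doussal \cite{HLD} interpreted
the equation as diffusion in a Burgers flow. They computed the
distribution of $m_p$ for $\kappa=2$, and found the distribution of the
end point on the cylinder for $\kappa=4$. For general $\kappa$ they
predicted that the cumulants of $m_p$, after $\kappa p$ is subtracted
from the variance, tend to constants as $p\to\infty$. They obtained these
constants for $\kappa=2$. Related equations govern annulus SLE with a
prescribed end point, and were studied in \cite{whole}, \cite{Lawler},
\cite{BKT} and \cite{HLW}. That is a different process, and as far as we
know the distribution of $m_p$ has not been found for general $\kappa$.

In this paper we find it for all $\kappa>0$ and $p>0$. Let
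\begin{equation}
c(\theta)=\exp\left(\int_0^\infty
\frac{4\sinh^2(\theta t)}{t(e^t-1)(e^{2t/\kappa}+1)}\,dt\right),\qquad
|\Ree\theta|<\frac12+\frac1\kappa. \label{c}
\end{equation}
We prove in Theorem \ref{limit} that on this strip
$$\lim_{p\to\infty}e^{\kappa p\theta^2/2}\,\EE e^{i\theta m_p}=c(\theta).$$
This proves the prediction of \cite{HLD} and evaluates all of the
constants. For instance,
$$\mbox{Var}(m_p)=\kappa p-8\int_0^\infty
\frac{t\,dt}{(e^t-1)(e^{2t/\kappa}+1)}+o(1).$$
The function $c$ extends meromorphically to $\C$, and it determines the
distribution for finite $p$ as well. Theorem \ref{density} says that
$m_p$ has the density
$$\lambda(p,x)=\frac{\Theta_p(x)^{-2/\kappa}}{2\pi}\int_{\R+i\eps}
c(\theta)\,e^{-\kappa p\theta^2/2-i\theta x}\,G_p(\theta,x)\,d\theta,$$
where $\eps>0$ is arbitrary, $\Theta_p$ is a Jacobi theta function, and
$G_p$ is a power series in $e^{-p}$ with explicit coefficients that
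converges for every $p>0$. We do not claim that $G_p$ can be summed in
closed form. In Theorem \ref{PDE} we deduce the hypothesis of
\cite{ann-prop} and the limit predicted there, the latter with an
exponentially small error.

The proof uses the results of \cite{ann-prop} that are listed in Section
2. In Section 3 we show that the above limit exists and bound its growth.
In Section 4 we prove that $\EE J_\nu(\til\beta(t))$ is an even function
of $\nu$, where $\til\beta$ is the lifted trace and $J_\nu$ is a
hypergeometric function. This gives a difference equation for the limit,
and the growth bound selects the solution (\ref{c}). Section 5 treats
finite $p$.

Several of our tools come from elsewhere. The reverse Loewner flow is
used as in \cite{RS-basic}. The diffusion in Lemma \ref{reverse}(i)
appears in \cite{HLD}, and the removal of its drift by a power of
$\Theta_p$ appears in \cite{HLD} and \cite{whole}. Finding a constant
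from a difference equation with hypergeometric coefficients is a method
of Liouville theory, see \cite{Teschner}, and \cite{GRSS} for the torus.
The series $G_p$ is a perturbative solution of the non-stationary Lam\'e
equation. Formal series of this kind were constructed in \cite{AL}.

\section{Annulus SLE in the Covering Space}
Throughout the paper $\kappa>0$ is fixed and
$$a=2/\kappa.$$
The letter $C$ denotes positive constants that may change from line to
line. Let $\St_r=\{z\in\C:0<\Imm z<r\}$ and $\HA_r(z)=-i\SA_r(e^{iz})$.
Pairing the terms $k$ and $-k$ gives
\begin{equation}
\HA_r(z)=\cot\frac z2+\sin\frac z2\sum_{k=1}^\infty
\frac{2\cos(z/2)}{\cosh^2(kr)-\cos^2(z/2)}. \label{H}
\end{equation}
We have $\Imm\HA_r\le0$ in $\St_r$. Let $\ha\HA_r(z)=\HA_r(z+ir)+i$ and
$$\Theta_r(x)=\sum_{n\in\Z}(-1)^ne^{-n^2r+inx}.$$
Then $\pa_r\Theta_r=\Theta_r''$, and $0<\Theta_r\le1+\sqrt{\pi/r}$ on
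$\R$. By Jacobi's product formula, for $x\in\R$,
\begin{equation}
\ha\HA_r(x)=2\frac{\Theta_r'(x)}{\Theta_r(x)}
=2\sum_{n=1}^\infty\frac{\sin(nx)}{\sinh(nr)}. \label{HI}
\end{equation}

The lifts of the maps $\vphi_t$ under $z\mapsto e^{iz}$ solve
$$\pa_t\til\vphi_t(z)=\HA_{p-t}(\til\vphi_t(z)-\xi(t)),\qquad
\til\vphi_0(z)=z,$$
and $\til\vphi_t^{-1}$ maps $\St_{p-t}$ conformally into $\St_p$. For
$x\in\R$ let $Z_t(x)=\Ree\til\vphi_t(x+ip)-\xi(t)$. This is increasing in
$x$, and
\begin{equation}
dZ_t(x)=\ha\HA_{p-t}(Z_t(x))dt-d\xi(t). \label{Z}
\end{equation}
We use the following facts from Section 3 of \cite{ann-prop}.

\begin{itemize}
\item[(F1)] Almost surely
$\til\beta(t)=\lim_{z\to\xi(t)}\til\vphi_t^{-1}(z)$, $0\le t<p$, is a
continuous curve started from $0$, and $\til\beta(t)\to m_p+ip$ as
$t\to p$ (Theorem 3.1 there). The law $\mu_p$ of $m_p$ is symmetric. For
fixed $t<p$, $Z_t(m_p)$ has law $\mu_{p-t}$ and is independent of
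$\xi|_{[0,t]}$.
\item[(F2)] For $s\ge\pi^2/p$ let $X_s(x)=\frac s\pi Z_{p-\pi^2/s}(x)$.
There is a standard Brownian motion $B_1$ such that
$dX_s=D_s(X_s)ds+\sqrt\kappa\,dB_1(s)$, where
\begin{equation}
D_s(y)=\tanh\frac y2+\sum_{k=1}^\infty
\frac{2\sinh y}{\cosh(2ks)+\cosh y},\qquad D_s(y+2s)=D_s(y)+2. \label{D}
\end{equation}
\item[(F3)] There is a real random variable $m$ such that almost surely,
for all $k\in\Z$ and $x\in(m+2k\pi,m+2(k+1)\pi)$, we have
$Z_t(x)\to(2k+1)\pi$ as $t\to p$ (Lemma 3.2 there and the discussion
after it).
\item[(F4)] $m_p\to0$ in probability as $p\to0$ (this follows from Lemma
3.4 there).
\end{itemize}

Note that $m=m_p$ almost surely. Indeed, on the event $m\ne m_p$, (F3)
and monotonicity give $\liminf_{t\to p}|Z_t(m_p)|\ge\pi$, whereas
$Z_t(m_p)\to0$ in probability by (F1) and (F4). Therefore
\begin{equation}
X_s(x)\to-\infty\mbox{ if }x<m_p,\qquad X_s(x)\to+\infty\mbox{ if }x>m_p.
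\label{escape}
\end{equation}

Now we reverse time. Fix $0<r_0<p$ and let $W_r=\xi(p-r_0)-\xi(p-r)$,
$r_0\le r\le p$. This is a Brownian motion of speed $\kappa$.

\begin{Lemma}\label{reverse}
(i) The process $Y_r=Z_{p-r}(m_p)$, $r_0\le r\le p$, solves
$dY_r=-\ha\HA_r(Y_r)dr+dW_r$. Moreover $Y_r$ has law $\mu_r$, and
$Y_{r_0}$ is independent of $W$.

(ii) For $0<\eps<r_0$, the equation $dU_r=-\HA_r(U_r)dr+dW_r$,
$U_{r_0}=i\eps$, has a solution on $[r_0,p]$ with $\eps\le\Imm U_r<r$.
Almost surely $U_p\to\til\beta(p-r_0)$ as $\eps\to0$. For every $T>0$,
$\EE e^{T|\Ree U_r|}$ is bounded uniformly in $\eps$ and $r\in[r_0,p]$.
\end{Lemma}
{\bf Proof.} Part (i) follows from (\ref{Z}) and (F1). For (ii), the
solution is
$$U_r=\til\vphi_{p-r}\circ\til\vphi_{p-r_0}^{-1}(i\eps+\xi(p-r_0))-\xi(p-r).$$
It lies in $\St_r$, its imaginary part does not decrease, and the
convergence follows from (F1). Choose a smooth $\chi:\R\to\R$ that
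vanishes on $[-1,1]$ and satisfies $\chi(x+2\pi)=\chi(x)+2\pi$. The
function $\chi'(\Ree z)\HA_r(z)$ is bounded for $r_0\le r\le p$ and
$z\in\St_r$. So $\chi(\Ree U_r)$ is an It\^o process started from $0$
whose coefficients are bounded independently of $\eps$. Since $\chi(x)-x$
is bounded, the last assertion follows. $\Box$

\section{Long Term Behavior of the Characteristic Function}
We begin with a tail estimate. The linear term in its exponent will be
essential.

\begin{Lemma}\label{tail}
Let $L>0$ and $b=a\tanh(L/2)$. For all $p>0$ and $x,u\ge0$,
\begin{equation}
\PP(m_p>x+Lp/\pi)\le\exp\left(-\frac{b\,x(x+2\pi)}{4p}\right),
\label{tail1}
\end{equation}
\begin{equation}
\EE e^{u|m_p|}\le\left(1+4u\sqrt{\pi p/b}\right)
\exp\left(\frac{u^2p}b-\pi u+\frac{b\pi^2}{4p}+\frac{uLp}\pi\right).
\label{tail2}
\end{equation}
\end{Lemma}
{\bf Proof.} Let $\tau=\tanh(L/2)$, $s_0=\pi^2/p$, $y=\pi x/p$ and
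$K=\lfloor y/(2s_0)\rfloor$. Put $V_s=X_s(x+Lp/\pi)-L$, so that
$V_{s_0}=y$. Let $\sigma_{K+1}=s_0$, and for $0\le k\le K$ let $\sigma_k$
be the first $s\ge s_0$ with $V_s=2ks$. Then
$\sigma_{K+1}\le\sigma_K\le\dots\le\sigma_0$. Define
$$N_s=\exp(-b(k+1)(V_s-ks)),\qquad \sigma_{k+1}\le s\le\sigma_k.$$
For $1\le k\le K$ the two definitions at time $\sigma_k$ both give
$e^{-bk(k+1)\sigma_k}$, so $N$ is continuous. On
$[\sigma_{k+1},\sigma_k]$ we have $V_s\ge2ks$, and then (\ref{D}) gives
$D_s(V_s+L)\ge2k+\tau$. By It\^o's formula the drift of $N$ there is
$$b(k+1)\big(k-D_s(V_s+L)+\tau(k+1)\big)N_s\le-bk(k+1)(1-\tau)N_s\le0.$$
Thus $N$, stopped at $\sigma_0$, is a positive supermartingale. If
$m_p>x+Lp/\pi$, then $\sigma_0<\infty$ by (\ref{escape}), and
$N_{\sigma_0}=1$. So this event has probability at most $N_{s_0}$. Since
$2Ks_0\le y\le2(K+1)s_0$,
$$(K+1)(y-Ks_0)-\frac{y(y+2s_0)}{4s_0}
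=\frac{(y-2Ks_0)(2(K+1)s_0-y)}{4s_0}\ge0.$$
As $y(y+2s_0)/s_0=x(x+2\pi)/p$, we get (\ref{tail1}). By symmetry,
$$e^{-uLp/\pi}\,\EE e^{u|m_p|}\le1+2u\int_\R e^{ux-bx(x+2\pi)/(4p)}dx
=1+4u\sqrt{\pi p/b}\;e^{\frac pb(u-\frac{b\pi}{2p})^2},$$
which implies (\ref{tail2}). $\Box$

\vskip 3mm

By this lemma the functions
$$f_r(\theta)=\EE e^{i\theta m_r},\qquad
F_r(\theta)=\EE[\Theta_r(m_r)^ae^{i\theta m_r}]$$
are entire, and are bounded on each horizontal line. From (\ref{HI}) and
the heat equation for $\Theta_r$, any smooth $\Psi(x)$ satisfies
$$\Big(\pa_r+\frac1a\pa_x^2-\ha\HA_r\pa_x\Big)(\Theta_r^a\Psi)
=\Theta_r^a\Big(\frac1a\Psi''+\frac{1+a}2\ha\HA_r'\Psi\Big).$$
Take $\Psi(x)=e^{i\theta x}$ and apply It\^o's formula to the process $Y$
of Lemma \ref{reverse}. Its drift is bounded and $Y_{r_0}$ has all
exponential moments, so we may take expectations. Since $r_0<p$ are
arbitrary, we get, for all $r>0$,
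\begin{equation}
\pa_rF_r(\theta)=-\frac{\theta^2}aF_r(\theta)
+\sum_{n\ne0}v_n(r)F_r(\theta+n),\qquad
v_n(r)=\frac{(1+a)|n|}{2\sinh(|n|r)}. \label{ODE}
\end{equation}
Let $\Sigma=\{\theta\in\C:|\Ree\theta|<(1+a)/2\}$. This is the strip in
(\ref{c}).

\begin{Lemma}\label{exists}
There is an even analytic function $c_0$ on $\Sigma$ with $c_0(0)=1$ such
that the following hold.

(i) As $r\to\infty$, both $e^{\theta^2r/a}F_r(\theta)$ and
$e^{\theta^2r/a}f_r(\theta)$ converge to $c_0(\theta)$, exponentially
fast on each compact subset of $\Sigma$.

(ii) For every $\eps>0$ there is $C$ such that
$|c_0(x+iu)|\le Ce^{-(\pi-\eps)|u|}$ for $|x|\le a/2$ and $u\in\R$.
\end{Lemma}
{\bf Proof.} Fix $0<\sigma<(1+a)/2$ and choose $\eta\in(0,1)$ with
$2\sigma\le1+a(1-\eta)$. For $x\in\R$ let
$$\phi(x)=\min\Big\{\frac{\sigma^2}a,\
\min_{n\in\Z}\Big(\frac{(x+n)^2}a+(1-\eta)|n|\Big)\Big\}.$$
Then $\phi(x)\le x^2/a$, with equality if $|x|\le\sigma$, and
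$\phi(x)\le\phi(x+n)+(1-\eta)|n|$ for $n\in\Z$. Fix $u\in\R$ and put
$$M(r)=\sup_{x\in\R}|F_r(x+iu)|e^{(\phi(x)-u^2/a)r},\qquad
w(r)=\sum_{n\ne0}v_n(r)e^{(1-\eta)|n|r}.$$
The function $M$ is locally bounded. Since
$v_n(r)\le(1+a)(|n|+\frac1{2r})e^{-|n|r}$, we have $w(r)\le C/r^2$ for
$r\le1$ and $w(r)\le Ce^{-\eta r}$ for $r\ge1$. For $\theta=x+iu$ and
$t\ge0$ we have $|e^{-\theta^2t/a}|\le e^{(u^2/a-\phi(x))t}$. So
variation of constants in (\ref{ODE}) gives
$$M(r)\le M(r_1)+\int_{r_1}^rw(\rho)M(\rho)d\rho,\qquad r\ge r_1>0.$$
By Gronwall's inequality and the upper bound for $\Theta_{r_1}$,
\begin{equation}
\sup_{r\ge r_1}M(r)\le e^{C_1/r_1-u^2r_1/a}\,\EE e^{|u||m_{r_1}|},
\qquad0<r_1\le1, \label{M}
\end{equation}
where $C_1$ depends only on $a,\sigma,\eta$.

For $|x|\le\sigma$, (\ref{ODE}) gives
$|\pa_r(e^{\theta^2r/a}F_r(\theta))|\le w(r)M(r)$. Hence
$e^{\theta^2r/a}F_r(\theta)=c_0(\theta)+O(e^{-\eta r})$, locally
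uniformly in $u$, for some function $c_0$, and $|c_0(\theta)|$ is at most
the right side of (\ref{M}).

As $r\to\infty$, $\Theta_r(z)=1+O(e^{-\eta r/2})$ uniformly for
$|\Imm z|\le(1-\eta/2)r$. So the Fourier coefficients $d_n(r)$ of
$\Theta_r^{-a}-1$ satisfy $|d_n(r)|\le Ce^{-\eta r/2-(1-\eta/2)|n|r}$ for
large $r$. Therefore
$$|e^{\theta^2r/a}(f_r(\theta)-F_r(\theta))|
\le M(r)\sum_{n\in\Z}|d_n(r)|e^{(1-\eta)|n|r}=O(e^{-\eta r/2}).$$
This proves (i), and shows that $c_0$ is analytic and even with
$c_0(0)=1$.

For (ii), take $\sigma=a/2$ and $r_1=K/|u|$ in (\ref{M}), where $K>0$ is
fixed and $|u|\ge K$. From (\ref{tail2}),
$$\limsup_{|u|\to\infty}\ \sup_{|x|\le a/2}\frac{\ln|c_0(x+iu)|}{|u|}
\le-\pi+\frac{C_1+a\pi^2/4}K+K\Big(\frac1b-\frac1a\Big).$$
Let $L\to\infty$, so that $b\to a$, and then let $K\to\infty$. $\Box$

\section{A Symmetry of the Trace and the Limit Function}
\subsection{Hypergeometric Functions}
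For $\Imm z\ge0$ define
$$J_\nu(z)=g(\nu)\,e^{i(\nu-a/2)z}\,
{}_2F_1(-a,2\nu-a;1+2\nu;e^{iz}),\qquad
g(\nu)=\frac{\Gamma(1+a)\Gamma(1+a+2\nu)}{\Gamma(1+2a)\Gamma(1+2\nu)}.$$
Writing $(x)_j=x(x+1)\cdots(x+j-1)$, we have
$J_\nu(z)=\sum_{j\ge0}\gamma_j(\nu)e^{i(\nu-a/2+j)z}$, where
\begin{equation}
\gamma_j(\nu)=\frac{\Gamma(1+a)}{\Gamma(1+2a)}\,\frac{(-a)_j}{j!}\,
\frac{\Gamma(1+a+2\nu)\,(2\nu-a)_j}{\Gamma(1+2\nu+j)},\qquad
\gamma_0(\nu)=g(\nu). \label{gamma}
\end{equation}
Let $\Omega$ be the set of $\nu\in\C$ such that neither $1+a+2\nu$ nor
$1+a-2\nu$ is a nonpositive integer. It is a connected open set. We have
$\sum_j|(-a)_j|/j!<\infty$, and the last factor in (\ref{gamma}) is
bounded in $j$, locally uniformly in $\nu\in\Omega$. So $J_\nu(z)$ is
analytic in $\nu\in\Omega$ and continuous in $z$ up to $\R$.

\begin{Lemma}\label{hyper}
For $\nu\notin\R$ and $\Imm z>0$ we have $J_\nu(0)=1$ and
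\begin{align}
\frac1aJ_\nu''(z)-\cot\frac z2\,J_\nu'(z)
&=\Big(\frac a4-\frac{\nu^2}a\Big)J_\nu(z), \label{J1}\\
\cos\frac z2\,J_\nu(z)&=\frac{2\nu-a}{4\nu}J_{\nu+1/2}(z)
+\frac{2\nu+a}{4\nu}J_{\nu-1/2}(z), \label{J2}\\
\sin\frac z2\,J_\nu'(z)&=\frac{4\nu^2-a^2}{8\nu}
\big(J_{\nu+1/2}(z)-J_{\nu-1/2}(z)\big). \label{J3}
\end{align}
If $\nu$ ranges over a horizontal line other than $\R$, then
\begin{equation}
|J_\nu(z)|\le C(1+|\nu|)^{1+2a}|e^{i(\nu-a/2)z}|,\qquad\Imm z\ge0.
\label{J4}
\end{equation}
\end{Lemma}
{\bf Proof.} The value at $0$ is given by Gauss's summation formula. Let
$w=e^{iz}$, $\delta=w\pa_w$ and $\theta=\nu-a/2$. A function
$e^{i\theta z}y(w)$ solves (\ref{J1}) if and only if
$\delta(\delta+2\nu)y=w(\delta-a)(\delta+2\nu-a)y$. This is the
hypergeometric equation with our parameters.

For (\ref{J2}) we may assume by continuity that $a\notin\Z$. Let
$x=2\nu$, $h=1+a$ and $\gamma_{-1}=0$. By (\ref{gamma}), the ratios of
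$\gamma_{j-1}(\nu)$, $\gamma_{j-1}(\nu+\frac12)$ and
$\gamma_j(\nu-\frac12)$ to $\gamma_j(\nu)$ are, respectively,
$$R_1=\frac{j(x+j)}{(j-h)(x+j-h)},\quad R_2=\frac{j(x+h)}{(x-a)(j-h)},
\quad R_3=\frac{(x-h)(x+j)}{(x+a)(x+j-h)}.$$
Comparing coefficients, (\ref{J2}) is equivalent to
$1+R_1=\frac{x-a}xR_2+\frac{x+a}xR_3$. After multiplication by
$(j-h)(x+j-h)$, both sides equal $(j-h)(x+j-h)+j(x+j)$.

Let $\cal L$ be the operator on the left of (\ref{J1}). Then
$${\cal L}\Big(\cos\frac z2\,J_\nu\Big)-\cos\frac z2\,{\cal L}J_\nu
=-\frac1a\sin\frac z2\,J_\nu'
+\Big(\frac12-\frac1{4a}\Big)\cos\frac z2\,J_\nu.$$
Substituting (\ref{J1}) and (\ref{J2}) gives (\ref{J3}).

Finally, the last factor in (\ref{gamma}) equals
$$\frac{\Gamma(x+1+a)}{\Gamma(x-a)}\cdot
\frac{\Gamma(x+j-a)}{\Gamma(x+j+1)}.$$
On a horizontal line other than $\R$, Stirling's formula and the
reflection formula show that the first quotient is $O((1+|x|)^{1+2a})$
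and that the second is bounded. This gives (\ref{J4}). $\Box$

\subsection{The Symmetry}
The relations (\ref{J1})--(\ref{J3}) and the value at $0$ are the same
for the family $\nu\mapsto J_{-\nu}$ as for $\nu\mapsto J_\nu$. We show
that they determine the expectations at a point of the trace.

\begin{Proposition}\label{symmetry}
For $0<t<p$ and $\nu\in\Omega$,
$$\EE J_\nu(\til\beta(t))=\EE J_{-\nu}(\til\beta(t)).$$
\end{Proposition}
{\bf Proof.} Let $r_0=p-t$. Choose $T>0$ and $\delta<1$ such that
\begin{equation}
\Big(1+\frac a{2T}\Big)\cosh\frac{3r}4\le\delta\cosh r,\qquad
r_0\le r\le p. \label{T}
\end{equation}
Fix $\nu_0$ with $\Imm\nu_0\ge T$, and let $I=\nu_0+\frac12\Z$. In this
proof constants may depend on $a,r_0,p,\delta,\nu_0$, but not on $\eps$.
For $y:I\to\C$ and $r\in[r_0,p]$ let
$$\|y\|_r=\sup_{j\in\Z}\frac{|y(\nu_0+j/2)|}{\cosh(3rj/4)},\qquad
({\cal M}y)(\nu)=\frac{2\nu-a}{4\nu}y(\nu+\tfrac12)
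+\frac{2\nu+a}{4\nu}y(\nu-\tfrac12).$$
Both coefficients of $\cal M$ have modulus at most $\frac12+\frac a{4T}$.
From (\ref{T}) and the identity
$\cosh(s(j+1))+\cosh(s(j-1))=2\cosh(s)\cosh(sj)$, the operator norm of
$\cal M$ for $\|\cdot\|_r$ is at most $\delta\cosh r$. So
$$Q_r=\sum_{k=1}^\infty2{\cal M}\,(\cosh^2(kr)-{\cal M}^2)^{-1}$$
is defined by a norm convergent power series in $\cal M$, and
$\|Q_ry\|_r\le C\|y\|_r$ for $r_0\le r\le p$.

Let $S(z):I\to\C$ be given by $S(z)(\nu)=J_\nu(z)-J_{-\nu}(z)$. By
(\ref{J4}), for $0\le\Imm z\le r\le p$,
$$|S(z)(\nu_0+j/2)|\le C(1+|j|)^{1+2a}e^{|j|r/2}e^{\Imm\nu_0|\Ree z|}.$$
Since $S(0)=0$, it follows that, for $r\in[r_0,p]$ and $0\le\Imm z\le r$,
\begin{equation}
\|S(z)\|_r\le Ce^{\Imm\nu_0|\Ree z|},\qquad
\lim_{\eps\to0}\|S(i\eps)\|_{r_0}=0. \label{S}
\end{equation}
Equations (\ref{J1})--(\ref{J3}) hold with $S(z)(\nu)$ in place of
$J_\nu(z)$. In particular ${\cal M}S(z)=\cos(z/2)S(z)$. So for
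$z\in\St_r$, $Q_r$ multiplies $S(z)$ by the sum in (\ref{H}). Put
$$({\cal K}y)(\nu)=\frac{4\nu^2-a^2}{8\nu}
\big(y(\nu+\tfrac12)-y(\nu-\tfrac12)\big),\qquad
E(\nu)=\frac{\nu^2}a-\frac a4.$$
Then (\ref{H}), (\ref{J1}) and (\ref{J3}) give, coordinate by coordinate,
$$\frac1aS''(z)-\HA_r(z)S'(z)=-E\,S(z)-{\cal K}Q_rS(z),\qquad z\in\St_r.$$

Let $U$ be the process of Lemma \ref{reverse}(ii), and let
$N_r=\EE S(U_r)$. By (\ref{S}) and that lemma, $\|N_r\|_r$ is bounded on
$[r_0,p]$. Apply It\^o's formula to each coordinate of $S(U_r)$. Because
$\Imm U_r\ge\eps$ and $\Ree U_r$ has exponential moments, the stochastic
integral is a martingale. By (\ref{S}), $Q_r$ commutes with the
expectation. We obtain
$$N_r(\nu)=e^{-E(\nu)(r-r_0)}S(i\eps)(\nu)
-\int_{r_0}^re^{-E(\nu)(r-\rho)}({\cal K}Q_\rho N_\rho)(\nu)\,d\rho.$$
For $\nu\in I$ and $0<s\le p$ we have $|e^{-E(\nu)s}|\le C$ and
$(1+|\nu|)|e^{-E(\nu)s}|\le Cs^{-1/2}$. Also
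$\|\cdot\|_r\le\|\cdot\|_\rho$ for $\rho\le r$. Hence
$$\|N_r\|_r\le C\|S(i\eps)\|_{r_0}
+C\int_{r_0}^r(r-\rho)^{-1/2}\|N_\rho\|_\rho\,d\rho.$$
Substituting this inequality into itself once and using Gronwall's
inequality, we get $\|N_p\|_p\le C\|S(i\eps)\|_{r_0}$.

Now let $\eps\to0$. The right side tends to $0$. By Lemma
\ref{reverse}(ii) and (\ref{S}), the variables $S(U_p)(\nu_0)$ are
uniformly integrable and converge to $S(\til\beta(t))(\nu_0)$. This
proves the proposition when $\Imm\nu\ge T$. By Fatou's lemma
$\Ree\til\beta(t)$ has all exponential moments, so both sides are
analytic in $\Omega$. Thus they agree in $\Omega$. $\Box$

\subsection{The Limit Function}
\begin{Lemma}\label{shift}
For $|\Ree\nu|<1/2$,
\begin{equation}
c_0\Big(\nu+\frac a2\Big)=
\frac{\Gamma(1-2\nu)\Gamma(1+a+2\nu)}{\Gamma(1+2\nu)\Gamma(1+a-2\nu)}\;
c_0\Big(\nu-\frac a2\Big). \label{shift eq}
\end{equation}
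\end{Lemma}
{\bf Proof.} By analyticity we may assume that $\nu$ is real and
$|\nu|<\min\{a,1\}/4$. Then $J_{\pm\nu}$ are bounded on the closure of
$\St_p$. Letting $t\to p$ in Proposition \ref{symmetry} and using (F1),
we get
\begin{equation}
\EE J_\nu(m_p+ip)=\EE J_{-\nu}(m_p+ip). \label{end symmetry}
\end{equation}
Let $\theta=\nu-a/2\in\Sigma$. Since $\nu^2/a-a/4=\theta^2/a+\theta$,
$$e^{(\nu^2/a-a/4)p}\,\EE J_\nu(m_p+ip)
=\sum_{j=0}^\infty\gamma_j(\nu)e^{(\theta^2/a-j)p}f_p(\theta+j).$$
Let $p\to\infty$. The term $j=0$ tends to $g(\nu)c_0(\theta)$. The sum
over $j>\theta^2/a$ tends to $0$, because $|f_p|\le1$ on $\R$ and
$\sum_j|\gamma_j(\nu)|<\infty$. Suppose $1\le j\le\theta^2/a$. As
$-a<\theta<0$, we have $\theta<\theta+j<0$, so $\theta+j\in\Sigma$. By
Lemma \ref{exists}, the $j$-th term is $O(e^{-j(j+2\nu)p/a})$, and it
tends to $0$ too. The same argument applies to $-\nu$. So
(\ref{end symmetry}) gives
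$g(\nu)c_0(\nu-a/2)=g(-\nu)c_0(-\nu-a/2)$. Since $c_0$ is even, this is
(\ref{shift eq}). $\Box$

\begin{Theorem}\label{limit}
Let $\kappa>0$, and let $c$ be given by (\ref{c}). For
$|\Ree\theta|<\frac12+\frac1\kappa$,
$$\lim_{p\to\infty}e^{\kappa p\theta^2/2}\,\EE e^{i\theta m_p}=c(\theta),$$
and the convergence is exponentially fast on compact sets. For each
$n\ge1$ the cumulant of $m_p$ of order $2n$ equals
$$\kappa p\,{\bf 1}_{\{n=1\}}+(-1)^n2^{2n+1}\int_0^\infty
\frac{t^{2n-1}\,dt}{(e^t-1)(e^{2t/\kappa}+1)}$$
up to an error that is exponentially small as $p\to\infty$.
\end{Theorem}
{\bf Proof.} We must show that $c_0=c$. Let
$k(t)=[t(e^t-1)(e^{at}+1)]^{-1}$, so that
$\ln c(\theta)=\int_0^\infty2(\cosh(2\theta t)-1)k(t)dt$. The function
$c$ is analytic and has no zeros in $\Sigma$. For $|\Ree\nu|<1/2$,
$$\ln c\Big(\nu+\frac a2\Big)-\ln c\Big(\nu-\frac a2\Big)
=\int_0^\infty\frac{(e^{2\nu t}-e^{-2\nu t})(1-e^{-at})}{t(e^t-1)}\,dt.$$
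By Malmst\'en's formula
\begin{equation}
\ln\Gamma(1+z)=\int_0^\infty
\Big(\frac{e^{-zt}-1}{e^t-1}+ze^{-t}\Big)\frac{dt}t,\qquad\Ree z>-1,
\label{Malmsten}
\end{equation}
the last integral is the logarithm of the quotient of Gamma functions in
(\ref{shift eq}). So $c$ also satisfies (\ref{shift eq}). Since the width
of $\Sigma$ exceeds $a$, $P=c_0/c$ extends to an entire function with
period $a$.

Let $\theta=x+iu$ with $|x|\le a/2$. Then
$\Ree(\cosh(2\theta t)-1)\ge-(\cosh(at)-1)-2\sin^2(ut)$. Using
$k(t)\le1/(2t^2)$, we get
$$\ln|c(\theta)|\ge-C-2\int_0^\infty\frac{\sin^2(ut)}{t^2}dt=-C-\pi|u|.$$
Together with Lemma \ref{exists}(ii), this gives
$|P(x+iu)|\le Ce^{\pi|u|/a}$. Write
$P(\theta)=\sum_nP_ne^{2\pi in\theta/a}$. Then
$|P_n|\le Ce^{(\pi|u|+2\pi nu)/a}$ for every $u\in\R$, so $P_n=0$ for
$n\ne0$. Thus $P\equiv P(0)=1$. The statement about cumulants follows by
taking logarithms near $\theta=0$ and applying Cauchy's estimates.
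$\Box$

\vskip 3mm

For some values of $\kappa$, formula (\ref{Malmsten}) turns $c$ into a
finite product. If $\kappa=2$, then $c(\theta)=\pi\theta/\sin(\pi\theta)$,
and the constants for the second and fourth cumulants are $-\pi^2/3$ and
$2\pi^4/15$. These agree with \cite{HLD}. If $\kappa=6$, then
$$c(\theta)=\frac{\pi\theta}{\sin(\pi\theta)}\cdot
\frac{\Gamma(\frac23+\theta)\Gamma(\frac23-\theta)\Gamma(\frac56)^2}
{\Gamma(\frac56+\theta)\Gamma(\frac56-\theta)\Gamma(\frac23)^2}.$$
For every $\kappa$, equation (\ref{shift eq}) extends $c$ to a
meromorphic function on $\C$ whose poles are real. From now on $c$
denotes this extension.

\section{The Density of the End Point}
\subsection{The Exact Formula}
For $n,k\in\Z$ let $v(n,k)=(1+a)|n|$ if $n\ne0$ and $k/|n|$ is a positive
odd integer, and let $v(n,k)=0$ otherwise. Then
$v_n(r)=\sum_kv(n,k)e^{-kr}$. For $\theta\notin\R$ let
$B^\pm_{n,0}(\theta)={\bf 1}_{\{n=0\}}$, and for $k\ge1$ let
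\begin{equation}
B^\pm_{n,k}(\theta)=\sum\ \prod_{j=1}^l
\frac{v(n_j-n_{j-1},k_j-k_{j-1})}{n_j(2\theta+n_j)/a\pm k_j}. \label{B}
\end{equation}
The sum is over all $l\ge1$ and all integer sequences with $n_0=0$,
$n_l=n$ and $0=k_0<k_1<\dots<k_l=k$. It has finitely many nonzero terms,
and it vanishes unless $|n|\le k$. Define
\begin{equation}
G_p(\theta,x)=\sum_{k=0}^\infty\ \sum_{|n|\le k}
B^-_{n,k}(\theta)e^{-kp-inx}. \label{G}
\end{equation}
Its first terms are
$$G_p(\theta,x)=1+a(1+a)\Big(\frac{e^{-ix}}{1-a+2\theta}
+\frac{e^{ix}}{1-a-2\theta}\Big)e^{-p}+\cdots.$$

\begin{Lemma}\label{converge}
For every $\eps>0$ and $q\in(0,1)$,
$$\sup_{|\Imm\theta|\ge\eps}\ \sum_{n,k}|B^\pm_{n,k}(\theta)|q^k<\infty.$$
\end{Lemma}
{\bf Proof.} For $k\ge1$ let $d(n,k)=|n(2\theta+n)/a\pm k|$. Then
$d(n,k)\ge2\eps|n|/a$ and $d(0,k)\ge1$. So $d$ is bounded below by a
positive constant, and at most $(aR/\eps+1)(2R+1)$ pairs satisfy
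$d(n,k)\le R$. Hence this number is at most $C_2R^2$ for all $R>0$, where
$C_2$ depends only on $a$ and $\eps$. The pairs $(n_j,k_j)$ in (\ref{B})
are distinct, so the $j$-th smallest of their values of $d$ is at least
$\sqrt{j/C_2}$. Thus the product of the denominators has modulus at least
$(l!/C_2^l)^{1/2}$. With $A=\sum_{n,k}v(n,k)q^k<\infty$, the sum in the
lemma is at most $\sum_{l\ge0}(A\sqrt{C_2})^l/\sqrt{l!}$. $\Box$

\begin{Theorem}\label{density}
Let $\kappa>0$ and $p>0$. For $\Imm\theta>0$,
\begin{equation}
\EE[\Theta_p(m_p)^{2/\kappa}e^{i\theta m_p}]
=\sum_{n,k}B^-_{n,k}(\theta-n)\,c(\theta-n)\,
e^{-kp-\kappa p(\theta-n)^2/2}. \label{F series}
\end{equation}
The random variable $m_p$ has the density
\begin{equation}
\lambda(p,x)=\frac{\Theta_p(x)^{-2/\kappa}}{2\pi}\int_{\R+i\eps}
c(\theta)\,e^{-\kappa p\theta^2/2-i\theta x}\,G_p(\theta,x)\,d\theta,
\label{lambda}
\end{equation}
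where $\eps>0$ is arbitrary. The series and the integral converge
absolutely, and $\lambda$ is real analytic on $(0,\infty)\times\R$.
\end{Theorem}
{\bf Proof.} Fix $\theta$ with $\Imm\theta=\eps>0$. We consider matrices
indexed by $\theta+\Z$. Let $\Delta$ be diagonal with
$\Delta(\zeta,\zeta)=\zeta^2/a$, and let
$$V_k(\zeta,\zeta+n)=v(n,k),\quad A_k(\zeta,\zeta+n)=B^+_{n,k}(\zeta),
\quad B_k(\zeta+n,\zeta)=B^-_{n,k}(\zeta).$$
Each of these three has at most $2k+1$ nonzero diagonals, and $A_0=B_0$
is the identity. By Lemma \ref{converge}, $A(q)=\sum A_kq^k$ and
$B(q)=\sum B_kq^k$ converge in the operator norm of
$\ell^\infty(\theta+\Z)$ for $|q|<1$. Separating the factor $j=l$ in
(\ref{B}) gives
\begin{equation}
kA_k+A_k\Delta-\Delta A_k=\sum_{j=1}^kA_{k-j}V_j,\qquad
-kB_k+\Delta B_k-B_k\Delta=\sum_{j=1}^kV_jB_{k-j}. \label{recursion}
\end{equation}

We first show that $B(q)$ is the inverse of $A(q)$. Let
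$P_k=\sum_{j=0}^kA_jB_{k-j}$. Evaluate $\sum_{i+j+l=k}A_iV_jB_l$ by each
of the two equations in (\ref{recursion}) and subtract. This gives
$kP_k+P_k\Delta-\Delta P_k=0$, that is,
$$\big(k+(\zeta'^2-\zeta^2)/a\big)P_k(\zeta,\zeta')=0.$$
If $\zeta\ne\zeta'$, then $\zeta'^2-\zeta^2$ is not real. So $P_k=0$ for
$k\ge1$, and $A(q)B(q)$ is the identity. For small $q$, $A(q)$ is
invertible, so $B(q)A(q)$ is the identity too. By analyticity this holds
for all $|q|<1$.

Regard $F_r$ as an element of $\ell^\infty(\theta+\Z)$. Equation
(\ref{ODE}) reads $\pa_rF_r=-\Delta F_r+\sum_ke^{-kr}V_kF_r$. By the
first equation in (\ref{recursion}), each coordinate of
$e^{r\Delta}A(e^{-r})F_r$ has derivative zero. Termwise differentiation
is justified by Lemma \ref{converge}. Thus
$$\til c(\theta)=e^{\theta^2r/a}\sum_{n,k}B^+_{n,k}(\theta)e^{-kr}
F_r(\theta+n)$$
does not depend on $r$. It is analytic in the upper half plane, and
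\begin{equation}
\sup_{\Imm\theta=\eps}|\til c(\theta)e^{-\theta^2r/a}|<\infty
\quad\mbox{for every }r>0. \label{growth}
\end{equation}
Applying $B(e^{-r})$ to $A(e^{-r})F_r=e^{-r\Delta}\til c$, we obtain
(\ref{F series}) with $\til c$ in place of $c$, and the series converges
absolutely.

Suppose $|\Ree\theta|<1/2$. Then $\Ree(\theta-n)^2\ge\Ree\theta^2$ for
all $n\in\Z$. Multiply the series by $e^{\theta^2p/a}$ and let
$p\to\infty$. By dominated convergence only the term $n=k=0$ survives,
so $e^{\theta^2p/a}F_p(\theta)\to\til c(\theta)$. By Lemma \ref{exists}
and Theorem \ref{limit}, $\til c(\theta)=c(\theta)$. Hence $\til c=c$ in
the upper half plane, and (\ref{F series}) is proved.

By (\ref{growth}) with $r=p/2$, $c(\theta)e^{-\theta^2p/a}$ has Gaussian
decay on $\R+i\eps$. So (\ref{F series}) and Lemma \ref{converge} show
that $y\mapsto F_p(y+i\eps)$ is integrable on $\R$. It is the Fourier
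transform of the finite measure $\Theta_p(x)^ae^{-\eps x}\mu_p(dx)$.
Therefore $\mu_p$ has a continuous density $\lambda(p,\cdot)$, and
$$\Theta_p(x)^a\lambda(p,x)=\frac1{2\pi}\int_{\R+i\eps}
F_p(\theta)e^{-i\theta x}d\theta.$$
Insert (\ref{F series}) and replace $\theta$ by $\theta+n$ in each term.
This gives (\ref{lambda}). By Lemma \ref{converge} and (\ref{growth}),
the integral in (\ref{lambda}) converges locally uniformly for complex
$p$ and $x$ with $|\Imm x|<\Ree p$. So $\lambda$ is real analytic.
$\Box$

\vskip 3mm

The argument of the end point on the inner circle, taken modulo $2\pi$,
therefore has the density $\sum_{k\in\Z}\lambda(p,x+2k\pi)$.

\subsection{The Differential Equation and Small Modulus}
We finally return to the statements that were conditional or conjectural
in \cite{ann-prop}. Let $\Lambda(p,x)=\PP(m_p\le x)$, and let $\Phi$ be
the distribution function whose density is proportional to
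$\cosh(y/2)^{-4/\kappa}$. This is the distribution of the end point of
strip, or dipolar, SLE$_\kappa$ (see \cite{BBH}). A formal derivation of
the limit in (iii) below was given in \cite{HLD}.

\begin{Theorem}\label{PDE}
Let $\kappa>0$.

(i) The density $\lambda$ is strictly positive, and
$\pa_p\lambda=\frac\kappa2\pa_x^2\lambda+\pa_x(\ha\HA_p\lambda)$.

(ii) $\Lambda$ is the only bounded $C^{1,2}$ solution on
$(0,\infty)\times\R$ of
$\pa_p\Lambda=\frac\kappa2\pa_x^2\Lambda+\ha\HA_p\pa_x\Lambda$ that tends
to ${\bf 1}_{\{x>0\}}$ as $p\to0$, locally uniformly on $\R\sem\{0\}$.

(iii) Let $\alpha=\min\{1,2/\kappa\}$. There is $C=C(\kappa)$ such that
for $0<p\le1$,
$$\sup_{y\in\R}|\PP(\pi m_p/p\le y)-\Phi(y)|\le Ce^{-2\alpha\pi^2/p}.$$
\end{Theorem}
{\bf Proof.} (i) By Lemma \ref{reverse}(i) and It\^o's formula, the
equation holds in the sense of distributions. By Theorem \ref{density} it
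holds pointwise. If $\lambda(p,x)=0$ at some point, then the strong
maximum principle gives $\lambda(r,\cdot)\equiv0$ for $r<p$, which is
impossible.

(ii) We have $\Lambda(p,x)=\frac12+\int_0^x\lambda(p,y)dy$, and
$\pa_x\lambda(p,0)=\ha\HA_p(0)=0$. So integrating (i) gives the equation
for $\Lambda$. The initial condition follows from (F4). Let $\Lambda_1$
be any solution as in the statement. By (\ref{Z}),
$\Lambda_1(p-t,Z_t(x))$ is a bounded martingale. Since $\mu_p$ has no
atoms, (F3) shows that it tends to ${\bf 1}_{\{x>m_p\}}$ almost surely.
Hence $\Lambda_1(p,x)=\Lambda(p,x)$.

(iii) Let $X_s=X_s(yp/\pi)$, which starts from $y$ at time $\pi^2/p$. We
have $\frac\kappa2\Phi''(z)+\tanh(z/2)\Phi'(z)=0$. So by (F2),
(\ref{escape}) and It\^o's formula,
$$|\PP(\pi m_p/p\le y)-\Phi(y)|\le\int_{\pi^2/p}^\infty
\sup_{z\in\R}\Phi'(z)\Big|D_s(z)-\tanh\frac z2\Big|\,ds.$$
The $k$-th term of the series for $D_s(z)$ in (\ref{D}) has modulus at
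most $2\min\{1,e^{|z|-2ks}\}\le2e^{\alpha(|z|-2ks)}$, while
$\Phi'(z)\le Ce^{-a|z|}$. So the integrand is at most $Ce^{-2\alpha s}$
for $s\ge\pi^2$, and (iii) follows. $\Box$

\end{document}
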